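\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\thk}{\operatorname{th}}
\newcommand{\br}{\operatorname{br}}

\begin{document}

\title[Toroidal Seifert fibered surgeries]
{Toroidal Seifert fibered surgeries on\\ knots of Turaev genus one and closed 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the toroidal Seifert fibered surgeries on knots of Turaev genus at most one and on closed $3$-braids. They are the $0$-surgery on the trefoil and one surgery on each connected sum of two torus knots in these classes. We also show, for an arbitrary knot in $S^3$, that a Seifert fibered surgery with base the projective plane has at most two exceptional fibers.
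\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ in $S^3$, we write $E(K)$ for its exterior and $K(r)$ for the result of Dehn surgery along the slope $r\in\mathbb{Q}$. A closed $3$-manifold is \emph{toroidal} if it contains an embedded incompressible torus. An exceptional surgery on a hyperbolic knot is reducible, toroidal or Seifert fibered. This paper is about the overlap of the last two types: the $r$-surgery is a \emph{toroidal Seifert fibered surgery} if $K(r)$ is both toroidal and Seifert fibered. Since $H_1(K(r))$ is cyclic, the base surface is then $S^2$ or $\RP$.

Miyazaki and Motegi \cite{MM} studied such surgeries on non-hyperbolic knots, and Eudave-Mu\~noz \cite{EM} constructed infinitely many on hyperbolic knots. They have been classified for two-bridge knots by Motegi \cite{Mot}, and for Montesinos knots \cite{IJ1} and alternating knots \cite{IJ2} by Ichihara and Jong. Ichihara and Masai \cite{IM} then completed, with computer assistance, the list of all exceptional surgeries on hyperbolic alternating and arborescent knots.

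We extend the classification of toroidal Seifert fibered surgeries as follows.

\begin{theorem}\label{thm:main}
Let $K$ be a knot in $S^3$ satisfying one of the following.
\begin{enumerate}
\item[(a)] The Turaev genus of $K$ is at most one.
\item[(b)] $K$ is the closure of a $3$-braid.
\item[(c)] $K$ has the meridian property, and $\thk(K)\le 1$ or $\br(K)\le 3$.
\end{enumerate}
Then $K(r)$ is toroidal and Seifert fibered if and only if
\begin{enumerate}
\item[(1)] $K$ is a trefoil knot and $r=0$, or
\item[(2)] $K$ is a connected sum $T_{p_1,q_1}\# T_{p_2,q_2}$ of two non-trivial torus knots and $r=p_1q_1+p_2q_2$.
\end{enumerate}
\end{theorem}

We refer to \cite{DFKLS} for the Turaev genus. It is zero exactly for alternating knots, and it is at most one for almost alternating knots and for Montesinos knots \cite{AK}. So case (a) contains the main theorems of \cite{IJ1} and \cite{IJ2}, and our proof uses neither of them.

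A connected closed surface in $E(K)$ is \emph{essential} if it is incompressible and is neither a sphere nor boundary-parallel. We say that $K$ has the \emph{meridian property} if every essential closed surface is meridionally compressible, that is, joined to a meridian on $\partial E(K)$ by an embedded annulus. We write $g(K)$ for the genus and $\br(K)$ for the bridge number. The \emph{thickness} $\thk(K)$ is the difference between the largest and the smallest value of (Alexander grading) $-$ (Maslov grading) on the knot Floer homology $\widehat{HFK}(K)$.

The main ingredient is the next theorem, which has no hypothesis on the knot.

\begin{theorem}\label{thm:rp2}
Let $K$ be a knot in $S^3$ such that $K(r)$ is Seifert fibered over $\RP$ with $m\ge2$ exceptional fibers. Then $m=2$. Moreover, the indices $a,b$ of these fibers are coprime, $|r|=4ab$, and
\[
g(K)\ge 2ab-a-b,\qquad \thk(K)\ge (a-1)(b-1),\qquad \br(K)\ge4 .
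\]
\end{theorem}

The bound on $m$ is optimal. For any coprime $a,b\ge2$, the $4ab$-surgery on the $(2ab-1,2)$-cable of $T_{a,b}$ is Seifert fibered over $\RP$ with indices $a,b$; see \cite{MM}. This cable has genus $2ab-a-b$. For $(a,b)=(2,3)$ it has thickness $2$ and bridge number $4$, so all three inequalities are equalities.

The closest earlier result on $m$ is due to Hillman and Howie \cite[Theorem 4]{HH}. From the fact that the orbifold group is normally generated by one element, they obtain $m\le3$. Their theorem leaves open the triples of indices containing $2$, and the triple $(3,4,5)$. Our proof uses Heegaard Floer correction terms and is independent of theirs. Correction terms were applied to surgeries yielding connected sums of lens spaces by Greene \cite{Gr}, and to surgeries containing Klein bottles in \cite{NZ,DeY}, among others.

\section{Proof of Theorem~\ref{thm:main}}

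We first collect some known results.

\begin{lemma}\label{lem:known}
The surgeries in {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main} are toroidal Seifert fibered. If $K(r)$ is toroidal and Seifert fibered, then $r$ is an integer. If in addition $K$ is composite, then $K$ and $r$ are as in {\rm(2)}.
\end{lemma}

For non-hyperbolic knots this is contained in \cite[Theorem 1.2]{MM}. For hyperbolic knots the integrality of $r$ is due to Boyer and Zhang \cite{BZ1,BZ2}.

We will prove the following lemma in Section~\ref{sec:sphere}, and Theorem~\ref{thm:rp2} in Section~\ref{sec:rp2}.

\begin{lemma}\label{lem:sphere}
Let $K$ be a prime knot with the meridian property, and let $r$ be an integer. If $K(r)$ is Seifert fibered over $S^2$, then it has at most three exceptional fibers.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:sphere} and Theorem~\ref{thm:rp2}]
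Suppose that $K(r)$ is toroidal and Seifert fibered. By Lemma~\ref{lem:known} we may assume that $K$ is prime and $r\in\Z$, and we must show that (1) holds.

Both (a) and (b) imply (c). Indeed, a knot of Turaev genus at most one is alternating or toroidally alternating (see \cite{DFKLS,Kim}), so it has the meridian property by Menasco \cite{Men} and Adams \cite{Ad}. Its thickness is at most its Turaev genus by Lowrance \cite{Low}. A knot which is a closed $3$-braid has bridge number at most three, and it has the meridian property by Lozano and Przytycki \cite{LP}. So we assume (c).

Suppose that the base is $\RP$. With at most one exceptional fiber, $K(r)$ would have finite fundamental group or be $\mathbb{R}P^3\#\mathbb{R}P^3$, and would not be toroidal. Hence Theorem~\ref{thm:rp2} applies and gives $\thk(K)\ge2$ and $\br(K)\ge4$. This contradicts (c).

So the base is $S^2$, and by Lemma~\ref{lem:sphere} there are at most three exceptional fibers. An incompressible torus in such a manifold cannot be vertical, so it is isotopic to a horizontal one \cite[VI.34]{Ja}. As the base is orientable, $K(r)$ is a torus bundle over the circle. Thus $r=0$, and $K$ is a trefoil or the figure-eight knot by Gabai \cite[\S8]{Ga}. The $0$-surgery on the figure-eight knot has Anosov monodromy and is not Seifert fibered. Hence (1) holds.
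\end{proof}

\begin{remark}
By the first step of Section~\ref{sec:rp2}, a knot as in Theorem~\ref{thm:rp2} is an L-space knot up to mirroring. So it has no essential Conway sphere \cite{LMZ}. Theorem~\ref{thm:main} therefore also holds for all knots with the meridian property and an essential Conway sphere. By Ozawa \cite{Oz}, this covers all algebraically alternating knots with such a sphere, and in particular the arborescent knots not covered by (a).
\end{remark}

\section{On Seifert fibrations over the sphere}\label{sec:sphere}

In this section we prove Lemma~\ref{lem:sphere}. The method is the singular slope argument of Boyer and Zhang \cite{BZ2} and Boyer, Gordon and Zhang \cite{BGZ}. We give a direct version adapted to the meridian property.

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Put $E=E(K)$ and $Y=K(r)$, and suppose that $Y$ is Seifert fibered over $S^2$ with $n\ge4$ exceptional fibers. Let $\Gamma$ be the fundamental group of the base orbifold, and let $\varphi\colon\pi_1(E)\to\pi_1(Y)\to\Gamma$ be the natural surjection. Let $\mu$ be a meridian. Since $r$ is an integer, $\varphi(\pi_1(\partial E))$ is generated by $\varphi(\mu)$.

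\begin{claim}\label{clm:tree}
The group $\Gamma$ acts without inversions on a simplicial tree $\mathcal T$ so that $\varphi(\mu)$ fixes a vertex but $\Gamma$ fixes none.
\end{claim}
\begin{proof}
Since $H_1(Y)$ is cyclic, the base is not $S^2(2,2,2,2)$. So it is hyperbolic, and its Teichm\"uller space has dimension $2n-6\ge2$. Hence some Fuchsian character lies on a component of dimension at least two of the $PSL_2(\mathbb C)$-character variety of $\Gamma$. The level set of $\operatorname{tr}^2\varphi(\mu)$ through this character contains a curve through it.

An ideal point of this curve gives an action on a tree without inversions and without a global fixed vertex. In this action an element fixes a vertex if and only if its squared trace is finite at the ideal point; see \cite{CS} and \cite[\S4]{BZ2}. The squared trace of $\varphi(\mu)$ is constant on the curve.
\end{proof}

Let $S$ be a closed, possibly disconnected, surface in the interior of $E$. We call the components of $E$ cut along $S$ its \emph{regions}. We call $S$ \emph{admissible} if $\varphi(\pi_1(Q))$ fixes a vertex of $\mathcal T$ for every region $Q$. The empty surface is not admissible.

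Admissible surfaces exist. Since $\varphi(\pi_1(\partial E))$ fixes a vertex, there is an equivariant map from the universal cover of $E$ to $\mathcal T$ which sends each boundary component to a vertex and is transverse to the midpoints of the edges. The preimage of the midpoints projects to an admissible surface.

Call an admissible surface \emph{minimal} if it minimizes first the sum of the squares of the genera of its components, and then the number of components.

\begin{claim}\label{clm:min}
A minimal surface $S$ has no compressing disk in $E$, and each of its components is essential.
\end{claim}
\begin{proof}
A compression cuts one region along a disk and attaches a $2$-handle to another. So it preserves admissibility, while it lowers the sum of the squares of the genera. Hence $S$ has no compressing disk, and its components are spheres or incompressible.

If there is a sphere component, then an innermost one bounds a ball region. If there is no sphere but there is a boundary-parallel component, then the one nearest to $\partial E$ cuts off a collar region. Deleting such a component does not change the fundamental group of the adjacent region, which contradicts minimality.
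\end{proof}

\begin{claim}\label{clm:survive}
A minimal surface $S$ is incompressible in $Y$.
\end{claim}
\begin{proof}
Let $Q$ be the region containing $\partial E$. By the meridian property, an annulus joins a meridian to a component of $S$. Since $S$ is incompressible, we can remove the circles of intersection with $S$ which are inessential in the annulus. The subannulus $P$ adjacent to $\partial E$ then lies in $Q$ and joins a meridian to a component $S_1$ of $S$. Let $Q^+$ be the region on the other side of $S_1$. It differs from $Q$, because closed surfaces in $S^3$ separate.

Let $\Omega$ be a regular neighborhood of $\partial E\cup P$ in $Q$, and let $Q'$ be the closure of $Q-\Omega$. Then $B=\Omega\cap S_1$ and $B'=\Omega\cap Q'$ are annuli, and $S'=(S-B)\cup B'$ is homeomorphic to $S$. The regions of $S'$ are those of $S$, with $Q$ and $Q^+$ replaced by $Q'$ and $Q^+\cup\Omega$. The group $\varphi(\pi_1(\Omega))$ is generated by the image of the core of $B$, which is a meridian. Hence $\varphi(\pi_1(Q^+\cup\Omega))=\varphi(\pi_1(Q^+))$. So $S'$ is admissible, and therefore minimal.

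Let $J$ be the surgery solid torus. Since $r$ is an integer, $\Omega\cup J$ is a solid torus with the core of $B$ as a longitude. So an isotopy of $Y$ pushing $B$ across $\Omega\cup J$ carries $S$ to $S'$ and $Q\cup J$ to $Q'$. By Claim~\ref{clm:min}, a compressing disk for $S$ in $Y$ must lie in $Q\cup J$. The isotopy takes it to a compressing disk for $S'$ in $Q'\subset E$, contradicting Claim~\ref{clm:min} for $S'$.
\end{proof}

Let $F$ be a component of a minimal surface. It is incompressible in $Y$, so it is isotopic to a vertical or a horizontal surface \cite[VI.34]{Ja}. A connected horizontal surface is non-separating because the base is orientable, whereas $F$ separates $Y$. So $F$ is a torus, and it is essential in $E$.

By the meridian property, the companion solid torus bounded by $F$ has a meridian disk meeting $K$ once. Thus $K$ is composite. This contradiction proves Lemma~\ref{lem:sphere}.
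\end{proof}

\section{On Seifert fibrations over the projective plane}\label{sec:rp2}

In this section we prove Theorem~\ref{thm:rp2}. Let $Y=K(r)$ be Seifert fibered over $\RP$, with exceptional fibers of indices $a_1,\dots,a_m$, where $m\ge2$. Then $\pi_1(Y)$ has generators $y,x_1,\dots,x_m$ and $h$, the regular fiber, with relations
\begin{equation}\label{eq:pi}
yhy^{-1}=h^{-1},\qquad [x_i,h]=1,\qquad x_i^{a_i}h^{\beta_i}=1,\qquad y^2=x_1\cdots x_m ,
\end{equation}
where $\gcd(a_i,\beta_i)=1$. Put
\[
A=a_1\cdots a_m,\qquad N=2A,\qquad p=4A,\qquad g=g(K).
\]
By \eqref{eq:pi}, $H_1(Y)$ has order $p$ and $H_1(Y)/\langle h\rangle$ has order $N$. The vertical torus over a curve enclosing all the cone points is incompressible, so $r$ is an integer by Lemma~\ref{lem:known}. After mirroring $K$ if necessary, $r=p$.

By Boyer, Gordon and Watson \cite{BGW}, every Seifert fibered space over $\RP$ is an L-space. So $K$ is an L-space knot. We recall the consequences that we need from Ozsv\'ath and Szab\'o \cite[Theorem 1.2]{OS2}, \cite[Theorem 1.2, Corollary 1.4]{OS3}.

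First, $p\ge2g-1$, so $g\le N$. Second, the symmetrized Alexander polynomial $\Delta_K(t)=\sum_s c_st^s$ has top term $t^g$, and its non-zero coefficients are $\pm1$ and alternate in sign. For $s\in\Z$ put
\[
D(s)=\sum_{j>s}c_j\in\{0,1\},\qquad V_s=\sum_{j\ge s}D(j).
\]
Then $c_s=D(s-1)-D(s)$, $D(g-1)=1$, and $D(s)=0$ for $s\ge g$. Symmetry gives $D(s)+D(-1-s)=1$ and $V_{-s}=V_s+s$.

Third, there is an affine identification $\operatorname{Spin}^c(Y)\cong\Z/p$ under which the correction terms are
\begin{equation}\label{eq:d}
d(s)=\frac{(p-2s)^2-p}{4p}-2V_s\qquad(|s|\le N).
\end{equation}
We regard $d$ as an even function on $\Z$ of period $p$. Put
\[
C=\{s\in\Z : s\equiv A \bmod 2\},\qquad C'=\Z-C .
\]

The first claim says that half of the correction terms of $Y$ split as a sum over the exceptional fibers. The cobordism in its proof is of a standard kind; compare \cite{Ac}.

\begin{claim}\label{clm:cob}
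The indices $a_i$ are pairwise coprime. There are functions $d_i\colon C\to\mathbb Q$ such that $d=d_1+\dots+d_m$ on $C$, each $d_i$ has period $2a_i$, and the values of $d_i$ are correction terms of a lens space $L_i$ with $|H_1(L_i)|=a_i$.
\end{claim}
\begin{proof}
Attach a $2$-handle to $Y\times[0,1]$ along a regular fiber, with the framing given by nearby fibers. The new boundary is $L\#(S^1\times S^2)$, where $L=L_1\#\cdots\#L_m$ and $L_i$ is a lens space with $|H_1(L_i)|=a_i$; see \cite{He}. Attach a $3$-handle along the non-separating sphere. We obtain a cobordism $W$ from $Y$ to $L$, and $H_1(W)=H_1(Y)/\langle h\rangle$ has order $N$.

Viewed from $L$, the cobordism consists of one $1$-handle and one $2$-handle. Since $H_1(W)$ is finite, the $2$-handle runs over the $1$-handle an algebraically non-zero number of times. So $W$ is a rational homology cobordism, $H^2(W)$ has order $N$, and
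\[
H^2(W,Y)\cong H_2(W,L)=0,\qquad H^3(W,L)=0 .
\]
Thus $H^2(W)$ injects into $H^2(Y)=\Z/p$ as the subgroup of index two, and it surjects onto $H^2(L)=\bigoplus_i\Z/a_i$. In particular $H^2(L)$ is cyclic, so the $a_i$ are pairwise coprime.

It follows that the $\operatorname{Spin}^c$ structures on $Y$ which extend over $W$ are those with $s$ in one parity class. The extension is unique, and the induced $\operatorname{Spin}^c$ structure on $L_i$ depends only on $s$ modulo $2a_i$. Correction terms are invariant under rational homology cobordism and additive under connected sum \cite{OS1}. This gives the decomposition of $d$ on that parity class.

On that class $d(s+N)=d(s)$, because each $2a_i$ divides $N$. For $-N\le s\le0$, \eqref{eq:d} gives $d(s+N)-d(s)\equiv s-A \pmod 2$. So the class is $C$.
\end{proof}

For $s\in C'$ put
\[
\Psi(s)=\tfrac12\bigl(d(s+1)-d(s-1)\bigr),\qquad u(s)=D(s-1)+D(s).
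\]
The function $\Psi$ is odd. By Claim~\ref{clm:cob}, $\Psi=\psi_1+\dots+\psi_m$ with $\psi_i$ of period $2a_i$, so $\Psi$ has period $N$. By \eqref{eq:d},
\begin{equation}\label{eq:psi}
\Psi(s)=u(s)-1+\frac sN\qquad(s\in C',\ |s|<N).
\end{equation}
In particular $\Psi(s)\equiv s/N\pmod 1$ for all $s\in C'$. The identity $\Psi(N-s)=-\Psi(s)$ gives
\begin{equation}\label{eq:u}
u(s)+u(N-s)=1\qquad(s\in C',\ 0<s<N).
\end{equation}
So $u(s)\in\{0,1\}$ in this range.

\begin{claim}\label{clm:key}
There is a largest $s_0\in C'$ with $0<s_0<N$ and $u(s_0)=1$. It has the following properties.
\begin{enumerate}
\item[(i)] $A\sum_{i}(1-1/a_i)\le s_0\le g$.
\item[(ii)] If $0<s_0-2j\le s_0$ and $u(s_0-2j)=1$, then $j$ is a non-negative integral combination of $A/a_1,\dots,A/a_m$.
\end{enumerate}
\end{claim}
\begin{proof}
By the Chinese remainder theorem, the map $C'/N\Z\to\prod_i C'/2a_i\Z$ is a bijection. Hence $\max\Psi=\sum_i\max\psi_i$ and $\min\Psi=\sum_i\min\psi_i$.

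Suppose that $s,s'\in C'$ differ in the $i$-th coordinate only. Then $s-s'=kN/a_i$ for an integer $k$ not divisible by $a_i$, and
\[
\psi_i(s)-\psi_i(s')=\Psi(s)-\Psi(s')\equiv k/a_i \pmod 1 .
\]
So $\psi_i$ takes $a_i$ distinct values, and any two of them differ by a multiple of $1/a_i$. Therefore $\max\psi_i-\min\psi_i\ge1-1/a_i$. Since $\Psi$ is odd,
\[
2\max\Psi\ge\sum_i(1-1/a_i)>0 .
\]

Let $s\in C'$ with $0\le s<N$. By \eqref{eq:psi} and \eqref{eq:u}, $\Psi(s)>0$ if and only if $s>0$ and $u(s)=1$, and in that case $\Psi(s)=s/N$. So $s_0$ exists and $\max\Psi=s_0/N$, which gives the first inequality in (i). The second holds because $D(s_0-1)=1$ or $D(s_0)=1$.

In the situation of (ii),
\[
\frac jA=\Psi(s_0)-\Psi(s_0-2j)=\sum_i\bigl(\max\psi_i-\psi_i(s_0-2j)\bigr),
\]
and the $i$-th term is a non-negative multiple of $1/a_i$.
\end{proof}

\begin{claim}\label{clm:two}
We have $m=2$.
\end{claim}
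\begin{proof}
Since $s_0<N=2A$, Claim~\ref{clm:key}(i) gives $\sum_i(1-1/a_i)<2$. For $m\ge3$ pairwise coprime indices, the only solution is $(2,3,5)$.

In that case $A=30$, $p=120$ and $g\ge59$. Hence $V_{58}\ge1$, and \eqref{eq:d} gives
\[
d(58)=\frac{16-120}{480}-2V_{58}<-2 .
\]
The correction terms of lens spaces with first homology of order $2$, $3$ and $5$ have absolute value at most $1/4$, $1/2$ and $1$ respectively \cite{OS1}. Since $58\in C$, Claim~\ref{clm:cob} gives $d(58)\ge-7/4$, a contradiction.
\end{proof}

From now on write $a=a_1$, $b=a_2$ and $g_0=2ab-a-b=N-a-b$. Claim~\ref{clm:key}(i) becomes
\begin{equation}\label{eq:genus}
7\le g_0\le s_0\le g .
\end{equation}
Since $(a-1)(b-1)$ is even, $a+b$ and $|a-b|$ belong to $C'$. For the remaining two inequalities we need one more fact about the case $g=g_0$.

\begin{claim}\label{clm:extremal}
If $g=g_0$, then $c_{|a-b|}=1$.
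\end{claim}
\begin{proof}
We first show that $\Delta_K(\zeta)=0$ whenever $\zeta^N=1$, $\zeta^{2a}\ne1$ and $\zeta^{2b}\ne1$. Let $\chi\colon H_1(Y)\to\mathbb C^*$ send the meridian of $K$ to $\zeta$. The class $h$ has order two in $H_1(Y)=\Z/2N$, so $\chi(h)=1$. Put $\xi_i=\chi(x_i)$ and $\eta=\chi(y)$.

The quotients of $H_1(Y)$ by $\langle h,x_1\rangle$ and by $\langle h,x_2\rangle$ have orders $2b$ and $2a$. So $\xi_1\ne1$ and $\xi_2\ne1$. Their orders divide $a$ and $b$ respectively, so $\eta^2=\xi_1\xi_2\ne1$. By \eqref{eq:pi}, the assignment
\[
h\mapsto \mathrm{id},\quad x_1\mapsto(z\mapsto\xi_1z),\quad x_2\mapsto(z\mapsto\xi_2z+1),\quad
y\mapsto\Bigl(z\mapsto\eta z+\frac{\xi_1}{1+\eta}\Bigr)
\]
defines a non-abelian representation of $\pi_1(Y)$, and hence of the knot group, in the affine group of $\mathbb C$. The meridian has linear part $\zeta$. By the theorem of Burde and de Rham \cite{Bu,dR}, $\Delta_K(\zeta)=0$.

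Now put $\sigma(s)=\sum_{j\equiv s \bmod N}c_j$. By Fourier inversion on $\Z/N$, $\sigma$ is the sum of a function of period $2a$ and a function of period $2b$. Hence
\[
\sigma(a+b)+\sigma(-a-b)=\sigma(a-b)+\sigma(b-a).
\]
Since $\sigma$ is even, $\sigma(a+b)=\sigma(|a-b|)$.

Suppose that $g=g_0$. Then $s_0=g=N-a-b$ by \eqref{eq:genus}. So $u(a+b)=0$ by \eqref{eq:u}, and thus $c_{a+b}=0$. Therefore $\sigma(a+b)=c_{a+b}+c_{-g}=1$. On the other hand $\sigma(|a-b|)=c_{|a-b|}$, because $N-|a-b|>g$.
\end{proof}

\begin{claim}\label{clm:thick}
We have $\thk(K)\ge(a-1)(b-1)$.
\end{claim}
\begin{proof}
Put $f(s)=s+2V_s$. Then $f(s+1)-f(s)=1-2D(s)$, and $f(s)=|s|$ for $|s|\ge g$. So $f$ attains its minimum at some $s$ with $D(s-1)=1$ and $D(s)=0$, that is, with $c_s=1$.

By \cite[Theorem 1.2]{OS2}, if $c_s=1$ then $\widehat{HFK}(K)$ is non-zero in Alexander grading $s$ and Maslov grading $-2V_s$. The difference of these gradings is $f(s)$. Since $c_g=1$ and $f(g)=g$, we obtain
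\[
\thk(K)\ge g-\min f .
\]
For $s\in C$ with $0\le s\le N$ we have $d(s)=d(s-N)=d(N-s)$. By \eqref{eq:d} this means
\begin{equation}\label{eq:f}
f(s)=A+2V_{N-s}.
\end{equation}
Note that $(a-1)(b-1)=g_0-A+1$. There are three cases.

Suppose that $g=g_0$, and put $k=|a-b|$. By Claim~\ref{clm:extremal}, $D(k)=0$. Since $N-k-1\ge g$, \eqref{eq:f} gives $f(k)=f(k+1)-1=A-1$. So $\thk(K)\ge g_0-A+1$.

Suppose that $g_0<g<N$. Taking $s\in\{0,1\}\cap C$ in \eqref{eq:f} gives $f(s)=A$. So $\thk(K)\ge g_0+1-A$.

Suppose that $g=N$. The same $s$ has $f(s)\le A+2$. So $\thk(K)\ge A-2\ge(a-1)(b-1)$.
\end{proof}

\begin{claim}\label{clm:bridge}
We have $\br(K)\ge4$.
\end{claim}
\begin{proof}
By Juh\'asz, Miller and Zemke \cite[Corollary 1.9, Lemma 5.1]{JMZ}, consecutive exponents in the Alexander polynomial of an L-space knot $K$ differ by at most $\br(K)-1$. Suppose that $\br(K)\le3$. Then $D$ does not vanish at three consecutive integers less than $g$.

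Recall that $7\le s_0\le g$. By Claim~\ref{clm:key}(ii), $u(s_0-2)=0$, that is, $D(s_0-3)=D(s_0-2)=0$. Hence $D(s_0-4)=D(s_0-1)=1$. By \eqref{eq:u}, $u(s_0-4)=1$ and $D(s_0-5)=0$. Then $D(s_0-7)$ and $D(s_0-6)$ are not both zero, so $u(s_0-6)=1$. By Claim~\ref{clm:key}(ii), both $2$ and $3$ are non-negative integral combinations of $a$ and $b$. So we may assume that $a=2$ and $b=3$.

Now $N=12$ and $s_0\in\{7,9,11\}$. If $s_0=9$ then $u(9)=u(3)=1$, and if $s_0=11$ then $u(7)=u(5)=1$. Both contradict \eqref{eq:u}, so $s_0=7$. Then $D(6)=1$, $D(7)=0$ and $u(9)=u(11)=0$. As $g\le12$, it follows that $g=7=g_0$. By Claim~\ref{clm:extremal}, $c_1=1$. Hence $(D(0),\dots,D(6))=(1,0,0,1,0,0,1)$, and
\[
\Delta_K(t)=-1+(t+t^{-1})-(t^3+t^{-3})+(t^4+t^{-4})-(t^6+t^{-6})+(t^7+t^{-7}).
\]

Since $\Delta_K(-1)=-3$, the knot group surjects onto the symmetric group $S_3$, with the meridian mapping to a transposition. The longitude lies in the second commutator subgroup and $p$ is even, so this surjection factors through $\pi_1(Y)$.

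The group $H_1(Y)=\Z/24$ has only one surjection onto $\Z/2$. By \eqref{eq:pi} it kills $h,x_1,x_2$ and does not kill $y$. So $y$ maps to a transposition, and $h,x_1,x_2$ map into $\Z/3\subset S_3$. The relation $x_2^3h^{\beta_2}=1$ shows that $h$ maps to the identity. Then so does $x_1$, by $x_1^2h^{\beta_1}=1$, and so does $x_2$, by $y^2=x_1x_2$. This contradicts surjectivity.
\end{proof}

Claims~\ref{clm:cob}, \ref{clm:two}, \ref{clm:thick} and \ref{clm:bridge}, together with \eqref{eq:genus}, prove Theorem~\ref{thm:rp2}. \qed

\begin{remark}
For the base $S^2$, the natural counterpart of Theorem~\ref{thm:rp2} is that no knot has a Seifert fibered surgery with more than four exceptional fibers. We have not proved this. The $2$-handle along a regular fiber then no longer leads to a rational homology cobordism, and Lemma~\ref{lem:sphere} needs the meridian property. We also do not know whether the condition on thickness or bridge number in Theorem~\ref{thm:main}(c) can be dropped for toroidally alternating knots. Our results show only that a further toroidal Seifert fibered surgery on such a knot must have base $\RP$ and exactly two exceptional fibers.
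\end{remark}

\end{document}
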